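\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{LE}[theorem]{Lemma}
\newtheorem{RE}[theorem]{Remark}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\spa}{span}
\newcommand{\Ev}{\mathcal E}

\title{Isomorphism for even cycle matroids: the general case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Isomorphism Problem for even cycle matroids, with no assumption on connectivity.
Any two signed graphs with the same even cycles are related by a sequence of Whitney-flips, signature exchanges, the operations described by Shih's theorem, and operations that alter at most seven vertices. The last kind form a finite list. The number seven is best possible. This proves a precise form of a conjecture of Guenin, Pivotto and Wollan.
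\end{abstract}

\section{Introduction}

Matroid terminology follows Oxley~\cite{Oxley}. Graphs may have loops and parallel edges. We ignore isolated vertices and the position of loops. A {\em cycle} is a set of edges inducing even degrees, and a {\em circuit} is a minimal non-empty cycle. The {\em star} of a vertex $v$ is the cut $\delta(v)$. A {\em Whitney-flip} turns over one side of a two-vertex cut, or splits or joins a graph at one vertex.

\begin{theorem}[Whitney~\cite{Whitney}]
Two graphs have the same cycles if and only if they are related by Whitney-flips.
\end{theorem}

In a {\em signed graph} $(G,\Sigma)$, where $\Sigma\subseteq E(G)$, a set $C$ of edges is {\em even} or {\em odd} according to the parity of $|C\cap\Sigma|$. The even cycles are the cycles of a binary matroid, the {\em even cycle matroid}, of which $(G,\Sigma)$ is a {\em representation}. A signed graph with no odd cycle is {\em bipartite}. The {\em Isomorphism Problem} asks how two representations of one matroid are related.

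Besides Whitney-flips, two basic operations preserve even cycles. A {\em signature exchange} adds a cut to $\Sigma$; the resulting sets are the {\em signatures}. Vertices $a,b$ form a {\em blocking pair} if some signature consists of loops and edges at $a$ or $b$. For such a signature, a {\em Lov\'asz-flip} moves the ends of odd edges from $a$ to $b$ and from $b$ to $a$, and interchanges odd loops with odd edges joining $a$ and $b$.

The problem was settled for graphic matroids by Shih~\cite{Shih} (see~\cite{FG} for a shorter proof), and independently by Gerards, Lov\'asz, Schrijver, Seymour and Truemper (see~\cite{GPW}). Guenin, Pivotto and Wollan~\cite{GPW} introduced two classes of pairs of representations, Shih siblings and quad siblings, and described them for $3$-connected matroids. They conjectured that, for such matroids, all other pairs are explained by the basic operations, by reductions, by a local modification of the graphic case and by sporadic examples. The reductions and the examples were not fully specified. Guenin, Heo and Pivotto~\cite{GHP} later solved the problem for $4$-connected signed graphs. A related theorem of Maharry, Robertson, Sivaraman and Slilaty~\cite{MRSS} describes the re-embeddings of a graph in the projective plane.

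We treat all pairs of representations. The method is to add edges to both graphs for as long as their even cycles stay the same. Once no edge can be added, the rigidity of theta subgraphs, familiar from proofs of Whitney's theorem, forces a very restricted structure. The proof does not use the classifications cited in the previous paragraph.

Section~\ref{sec:pre} sets up the linear algebra and Section~\ref{sec:st} states the results. Section~\ref{sec:stable} studies pairs to which no edge can be added. The last two sections contain the proofs.

\section{Preliminaries}\label{sec:pre}

\subsection{Charts}
Let $(G,\Sigma)$ be connected and non-bipartite, with $n$ vertices. Let $L$ be the quotient of $\mathbb F_2^{E(G)}$ by the space of even cycles, so $\dim L=n$. We identify each edge with its image in $L$, and write $M$ both for this family of vectors and for its matroid. Even cycles have sum $0$, and all odd cycles have the same sum $p\neq0$.

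Write $\Ev(W)$ for the space of even subsets of a set $W$. A {\em chart} of $M$ is a linear surjection $\partial:L\to\Ev(W)$, where $|W|=n$, such that $|\partial e|\le2$ for all $e\in M$. Its {\em pole} is the non-zero vector in its kernel. Any vector $x$ with $|\partial x|\le 2$ is {\em short}.

Sending each edge of $G$ to its pair of ends (a loop to $\emptyset$) defines a chart with pole $p$. Conversely, a chart defines a connected non-bipartite representation, up to signature exchange. A non-zero vector $x$ is a pole if and only if $M/x$, the image of $M$ in $L/\langle x\rangle$, is graphic. Charts with the same pole differ by Whitney-flips.

Zero vectors and repeated vectors do not affect charts. We discard them, and regard $M$ as a set of non-zero vectors. Two parallel edges then form an odd circuit, called a {\em digon}.

We use one standard fact~\cite{GPW}: if a single vertex meets all odd circuits other than loops, then the even cycle matroid is graphic. Such a vertex is a {\em blocking vertex}.

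\subsection{Terminals}
Let $(G_1,\Sigma_1)$ and $(G_2,\Sigma_2)$ have the same even cycles. Following~\cite{GPW}, let $T_i$ be the set of vertices of odd degree in $G_i[C]$, where $C$ is an odd cycle of the other graph. Put $T_i=\emptyset$ if there is no such cycle. The vertices in $T_i$ are the {\em terminals} of $G_i$.

Suppose the graphs are given by charts $\partial_1,\partial_2$. We always denote their poles by $p,q$ and their stars by $\delta_1,\delta_2$. Then $T_1=\partial_1q$ and $T_2=\partial_2p$. The following facts, and their symmetric versions, are immediate.
\begin{itemize}
\item The star $\delta_1(v)$ is a signature of $G_2$ if $v\in T_1$, and a cut of $G_2$ otherwise.
\item A set $F\subseteq M$ spans $q$ if and only if $G_2[F]$ has an odd circuit. Such a circuit is a $T_1$-join of $G_1$, so $G_1[F]$ then contains every terminal of $G_1$.
\item If $F$ spans neither $p$ nor $q$, then $G_1[F]$ and $G_2[F]$ have the same cycles. We call such a set {\em neutral}.
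\end{itemize}

\section{Even cycle isomorphism}\label{sec:st}

\begin{theorem}\label{thm:direct}
Let $(G_1,\Sigma_1)$ and $(G_2,\Sigma_2)$ have the same even cycles. After Whitney-flips, signature exchanges and Lov\'asz-flips on each of them, one of the following holds:
\begin{enumerate}[\;\;(1)]
\item some representation of the same matroid forms a Shih pair with each of them;
\item they form a pair of order at most $7$;
\item they form a sporadic pair.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:gen}
Two signed graphs have the same even cycles if and only if they are related by a sequence of Whitney-flips, signature exchanges, Shih moves and flips of order at most~$7$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
In neither theorem can $7$ be replaced by $6$.
\end{theorem}

We now define the terms. In each definition the two signed graphs are connected and have the same even cycles.

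\subsection{Shih pairs}
The signed graphs form a {\em Shih pair} if $|T_1|\le2$ or $|T_2|\le2$. A {\em Shih move} replaces one member of such a pair by the other. Lov\'asz-flips are examples.

These pairs are known. Say $|T_2|\le 2$, and let $H$ be obtained from $G_2$ by identifying the vertices of $T_2$. The cycle space of $G_1$ is a subspace of that of $H$, of codimension at most one. The theorems of Whitney and Shih list all such $G_1$ and $H$, up to Whitney-flips; see~\cite[Section~3]{GPW}. As in the conjecture of~\cite{GPW}, we take this class as given.

\subsection{Flips of bounded order}
A vertex of $G_1$ is {\em common} if its star is also a star of $G_2$. A pair of non-bipartite signed graphs has {\em order} $k$ if exactly $k$ vertices of $G_1$ are not common. A {\em flip of order $k$} replaces one member of such a pair by the other. The shuffle, twist, tilt, widget and gadget twins of~\cite{GPW} have order at most $4$, $5$, $6$, $6$ and $7$, respectively.

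For each $k$ these flips form a finite list. Take $k$-sets $Z_1,Z_2$, even subsets $T_i\subseteq Z_i$, and an isomorphism $\varphi:\Ev(Z_1)/\langle T_1\rangle\to\Ev(Z_2)/\langle T_2\rangle$. Fix $o_i\in Z_i$, and give $(z_1,z_2)\in Z_1\times Z_2$ the {\em colour} $\varphi(z_1+o_1)+z_2+o_2$. A {\em piece} is a graph with some loose edge-ends, labelled by elements of $Z_1\times Z_2$ that all have one colour. Given a collection of pieces, form $G_i$ by attaching each loose end to the $i$th coordinate of its label.

\begin{RE}
For suitable signatures, graphs constructed in this way have the same even cycles. Every pair of order $k$ arises in this way.
\end{RE}
\begin{proof}
A cycle of $G_1$ uses an even number of loose ends of each piece, so the colours it uses sum to zero. Hence its set of odd-degree vertices in $G_2$ is $\emptyset$ or $T_2$. By symmetry, the common cycles have codimension at most one in both cycle spaces. This proves the first statement.

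For the second, let $Z_i$ be the set of non-common vertices of $G_i$, and let $L_0=\{x:\partial_1x\subseteq Z_1\}=\{x:\partial_2x\subseteq Z_2\}$. The charts identify $L_0/\langle p,q\rangle$ with both spaces $\Ev(Z_i)/\langle T_i\rangle$, which defines $\varphi$. The pieces are the edges inside $Z_1$, and the components of $G_1-Z_1$ with their incident edges. A path through a piece has its sum in $L_0$, so its two loose ends have the same colour.
\end{proof}

\subsection{Sporadic pairs}
A {\em cube pair} consists of two $3$-cubes with no common vertex. A {\em Petersen pair} consists of two Petersen graphs with no common vertex that represent $M^*(K_6)$. A {\em sporadic pair} is obtained from one of these by replacing each edge with a bipartite two-terminal signed graph (possibly edgeless), using the same replacement in both graphs.

\section{Stable triples}\label{sec:stable}

Let $\partial_1,\partial_2$ be charts of $M$. The triple $(M,\partial_1,\partial_2)$ is {\em stable} if:
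\begin{enumerate}[\;\;(S1)]
\item $M/e$ is non-graphic for every $e\in M$;
\item after any Whitney-flips and Lov\'asz-flips on the two charts, every non-zero vector that is short for both belongs to $M$.
\end{enumerate}
These two kinds of flip preserve stability. All statements below also hold with the indices $1$ and $2$ interchanged. Two edges are {\em adjacent} if they share at least one end, and {\em disjoint} otherwise.

\subsection{Basic properties}
\begin{LE}\label{le:basic}
In a stable triple the following hold.
\begin{enumerate}[\;\;(1)]
\item $|T_1|\ge4$, and $G_1$ is loopless and $2$-connected.
\item The edges of a digon of $G_1$ are disjoint in $G_2$. If $e,f$ are adjacent in both graphs, then $e,f,e+f$ is a triangle of both.
\item If $e,f$ join $\{a,b\}$ to different components of $G_1-\{a,b\}$, then they are disjoint in $G_2$.
\item If $a,b$ is a blocking pair of $G_1$, then $a,b$ are not adjacent, and any edge at $a$ and any edge at $b$ are disjoint in $G_2$. In particular, $G_1$ has no blocking vertex.
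\end{enumerate}
\end{LE}
\begin{proof}
(1) A loop of $G_1$ would be the element $p$, contrary to (S1). If $|T_1|\le2$ then $q\in M$ by (S2), again contrary to (S1). Suppose $G_1$ is the union of two parts sharing one vertex. As $G_2$ is connected, some edges $e,f$, one from each part, are adjacent in $G_2$. Reglue the parts of $G_1$ so that $e,f$ become adjacent. By (S2), $e+f$ is an edge, and it crosses the cut vertex. This is absurd.

(2) The edges of a digon of $G_1$ sum to $p$, and $|\partial_2p|\ge4$. The rest follows from (S2).

(3) After a Whitney-flip if necessary, $e,f$ are adjacent in $G_1$. If they were adjacent in $G_2$, the edge $e+f$ would join the two components.

(4) If an edge $g$ joined $a$ and $b$, then $G_1/g$ would have a blocking vertex, contrary to (S1). Let $e=ax$ and $f=by$. Choose a signature within $\delta_1(a)\cup\delta_1(b)$ that contains $e$ and not $f$. The Lov\'asz-flip makes $e,f$ adjacent. If they were adjacent in $G_2$, then $e+f\in M$ by (S2). Since $\partial_1(e+f)=a+b+x+y$, this forces $x=y$, and $e+f$ joins $a$ and $b$, a contradiction.
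\end{proof}

A {\em cell} of $G_2$ is a neutral subgraph which is either a complete graph, or a circuit of length at least five whose consecutive edges are disjoint in $G_1$. In a complete cell, the edges at any one vertex are pairwise adjacent in $G_1$ and contain no cycle, so they share an end in $G_1$.

\begin{LE}\label{le:cells}
Let $F$ be a neutral set in a stable triple.
\begin{enumerate}[\;\;(1)]
\item If $G_2[F]$ is a theta graph, then its two branch vertices are adjacent in $G_2$. If it is a $4$-circuit, then it has a chord in $G_2$. In both cases the edge lies in $\spa F$.
\item If $F$ is a flat and $G_2[F]$ is connected, then $G_2[F]$ can be built from any one of its vertices by successively gluing on cells, each along a vertex or an edge. If $G_2[F]$ is a block, it can also be built from any one of its edges.
\end{enumerate}
\end{LE}
\begin{proof}
(1) If $G_2[F]$ is a theta graph then $G_1[F]$ is one with the same three branches. The sum of a branch is short for both charts, so it lies in $M$. In any two cyclic orders of four edges, some two edges are consecutive in both. Their sum is a chord.

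(2) The graph $G_2[F]$ is simple. Take Tutte's decomposition~\cite{Tutte} of a $2$-connected block into $3$-connected graphs, circuits and bonds, no two circuits being neighbours. The ends of a virtual edge are joined by three internally disjoint paths, and so are any two vertices of a $3$-connected part. By (1), they are adjacent in $G_2[F]$. Hence the block is glued along edges, in a tree-like way, from complete graphs and chordless circuits of length at least five. Consecutive edges of such a circuit are disjoint in $G_1$, since otherwise their sum is a chord.
\end{proof}

\subsection{Common vertices}
Let $v$ be a common vertex of a stable triple, with star $\{e_1,\dots,e_m\}$. By Lemma~\ref{le:basic}(2), the edges $k_{ij}=e_i+e_j$ form a complete graph $K$ on the neighbours of $v$, in both graphs. As $\partial_1$ is injective on $\spa K$, the only elements of $M$ in $\spa K$ are the edges of $K$. The graphs $G_i-v$ are connected and non-bipartite, so both charts restrict to $M^-=M-\delta(v)$.

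\begin{LE}\label{le:common}
\begin{enumerate}[\;\;(1)]
\item A chart of $M^-$ whose pole is in $K$, or outside $\spa K$, extends to a chart of $M$ in which $\delta(v)$ is a star.
\item Two charts of $M^-$ with poles outside $\spa K$ can be extended so that their common vertices remain common.
\item The restricted triple is stable.
\end{enumerate}
\end{LE}
\begin{proof}
(1) In such a chart $\partial$, the set $K$ has the cycle matroid of a complete graph, possibly with one edge contracted. By Whitney's theorem there are vertices $v_1,\dots,v_m$ with $\partial k_{ij}=v_i+v_j$. Join a new vertex to $v_i$ by the edge $e_i$.

(2) If $m\ge3$, then $v_i$ is the unique vertex incident with every $k_{ij}$, $j\ne i$. So a common vertex receives $e_i$ in one graph if and only if it does in the other. If $m=2$, either end of $k_{12}$ may serve as $v_1$, and we choose consistently at common vertices.

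(3) Property (S1) follows from (1). For (S2), it suffices to extend any sequence of flips from $M^-$ to $M$, keeping $\delta(v)$ a star. Let $G$ be the current graph on $M$. By (S1) it has no loops, so $v$ has distinct neighbours and the pole is outside $\spa K$. Whitney-flips of $G-v$ therefore extend, by (1).

Suppose $G-v$ has a signature within $\delta(a)\cup\delta(b)$, and extend it to a signature of $G$. The edges from $v$ to vertices other than $a,b$ all have the same parity, because the edges of $K$ between those vertices are even. After a signature exchange at $v$ they are even. So the Lov\'asz-flip extends too.
\end{proof}

A stable triple is {\em reduced} if it has no common vertex, even after Whitney-flips. Vertices {\em cover} a set of edges if each edge of the set is incident with one of them.

\begin{LE}\label{le:cover}
In a reduced triple, suppose $\delta_1(v)$ is covered by two vertices $x,y$ of $G_2$. Then $v\notin T_1$, and $\delta_1(v)=\delta_2(U)$ for a set $U$ containing both $x$ and $y$. Moreover, no star of $G_1$ can be covered, with the exception of at most one edge, by a single vertex of $G_2$.
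\end{LE}
\begin{proof}
Suppose $v\in T_1$. Then $x,y$ is a blocking pair of $G_2$. As neither is a blocking vertex, $\delta_1(v)$ contains an edge at $x$ and an edge at $y$. These are adjacent in $G_1$, contrary to Lemma~\ref{le:basic}(4).

So $\delta_1(v)=\delta_2(U)$. Both $U$ and its complement $\bar U$ have at least two vertices, since $v$ is not common. Suppose $x\in U$ and $y\in\bar U$. Then $\{x,y\}$ separates $U-x$ from $\bar U-y$. By $2$-connectivity, there is an edge from $y$ to $U-x$ and an edge from $x$ to $\bar U-y$. Both lie in $\delta_1(v)$, contrary to Lemma~\ref{le:basic}(3).

Finally, if $x$ covers all but at most one edge of $\delta_1(v)$, the remaining edge can be covered by a vertex on the other side of the cut. We have just excluded this.
\end{proof}

\section{Proofs of Theorems~\ref{thm:direct} and~\ref{thm:gen}}

\subsection{The proof}
We need the following two lemmas, which are proved in Sections~\ref{sec:non} and~\ref{sec:all}.

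\begin{LE}\label{le:A}
If a reduced triple has a non-terminal in $G_1$ or $G_2$, then $n\le7$.
\end{LE}

\begin{LE}\label{le:B}
If a reduced triple has $n\ge8$ and all vertices are terminals, then it is a cube pair or a Petersen pair.
\end{LE}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:direct}}]
Use Whitney-flips to make both graphs connected. If either is bipartite, they form a Shih pair. Otherwise we have a triple $(M,\partial_1,\partial_2)$. Consider all triples obtainable from it by Whitney-flips, Lov\'asz-flips, and adding non-zero vectors that are short for both charts. Choose one with $|M|$ maximum, so that (S2) holds. The flips we used restrict to flips of the original signed graphs.

If $M/e$ is graphic for some $e\in M$, take a chart with pole $e$. Since $|\partial_ie|\le2$, it forms a Shih pair with each $\partial_i$, and (1) holds.

So assume the triple is stable. Apply Whitney-flips and delete common vertices until it is reduced. Now restore the deleted vertices, using Lemma~\ref{le:common}(2). We obtain charts with the same poles as before, in which all restored vertices are common. If the reduced triple has at most seven vertices, then (2) holds; deleting the added edges keeps common vertices common.

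Otherwise the reduced triple is a cube pair or a Petersen pair. These graphs have no triangles, and each restored vertex is joined to a complete graph. So each component of restored vertices is attached to the ends of a single edge, and (3) holds.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:gen}}]
The operations preserve even cycles. For the converse, only the last case of the preceding proof needs attention. We first connect the two graphs of the reduced triple.

Consider a cube pair. Take the four stars of one colour class of $G_1$ and the four stars of one colour class of $G_2$. Each family partitions $M$. A star from one family and a star from the other share at most one edge, by Lemma~\ref{le:basic}(2). So these eight cocycles are the stars of a simple cubic graph $G_3$ with two colour classes of size four. This graph is connected, so it defines a chart. It has four vertices in common with each $G_i$. Hence two flips of order at most $4$ suffice.

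Consider a Petersen pair, with matroid $M^*(K_6)$. The stars of $G_i$ are ten triangles of $K_6$ covering each edge twice, that is, a $2$-$(6,3,2)$ design. This design is unique up to isomorphism. Thus some permutation of $V(K_6)$ carries $G_1$ to $G_2$. A transposition fixes the two blocks containing both of its points and the two blocks containing neither. Each transposition therefore acts as a flip of order at most $6$.

It remains to restore the deleted vertices. Each complete graph $K$ that occurs has at most two vertices of the reduced graph. So $\spa K$ contains at most one non-zero vector of the reduced space, and that vector is an edge. By (S1), no pole is an edge. Hence Lemma~\ref{le:common}(2) extends every step without increasing its order. Two extensions of the same chart differ by Whitney-flips.
\end{proof}

\subsection{Proof of Lemma~\ref{le:A}}\label{sec:non}
All triples in this section are reduced. Let $u$ be a non-terminal of $G_1$, and write
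\[
D=\delta_1(u)=\delta_2(U),\qquad X=E(G_2[U]),\qquad Y=E(G_2[\bar U]),\qquad N=G_1-u .
\]
The flats $X$ and $Y$ are the {\em sides} of $u$. They partition $E(N)$. An {\em attachment} is a vertex belonging to both $G_1[X]$ and $G_1[Y]$.

Let $A$ be the graph whose nodes are the components of $G_1[X]$ and of $G_1[Y]$. Its edges are the attachments, each joining the two components that contain it. Let $\lambda$ be the dimension of the cycle space of $A$. We write $[\,\cdot\,]$ for the indicator of a statement.

\begin{LE}\label{le:sides}
\begin{enumerate}[\;\;(1)]
\item The graphs $G_2[U]$ and $G_2[\bar U]$ are connected. Some side spans $q$, and at most one side spans $p$.
\item $\lambda=[\text{both sides span }q]+[\text{neither side spans }p]$.
\item A side that does not span $q$ is neutral.
\item If both sides span $q$, then $T_1$ is a cycle of $A$.
\end{enumerate}
\end{LE}
\begin{proof}
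(1) As $N$ is connected and non-bipartite, $X\cup Y$ spans the hyperplane $\{x:u\notin\partial_1x\}$, which contains $p$ and $q$. So $G_2-D$ has exactly two components and has an odd circuit. Also $\spa X\cap\spa Y\subseteq\{0,q\}$, and $p\neq q$.

(2) Let $r$ denote rank in $M$, and $r_1$ rank in the cycle matroid of $G_1$. Counting vertices and components gives $\lambda=r_1(X)+r_1(Y)-r_1(X\cup Y)$. Now use $r_1(F)=r(F)-[F\text{ spans }p]$ and $r(X)+r(Y)-r(X\cup Y)=[\text{both sides span }q]$.

(3) Suppose $X$ spans $p$ but not $q$. Then $Y$ spans $q$ but not $p$, and $\spa X\cap\spa Y=0$. Form a graph from the disjoint union of $G_2[U]$ and $N/X$ by letting each edge of $D$ join its end in $U$ to its end in $N/X$. This graph is connected and has rank $r(X)+r(Y)+1=n$.

Each of its cycles is a cycle of both $G_2/Y$ and $G_1/X$. The sum of such a cycle lies in $\spa Y\cap\spa X$, so it is zero. By the rank count, $M$ is the cycle matroid of this graph. This contradicts (S1).

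(4) Each side contains a $T_1$-join of $G_1$. So every terminal is an attachment, and each node of $A$ contains an even number of terminals.
\end{proof}

Call the side $X$ {\em thin} if $Y$ spans $q$, $X$ does not span $p$, and one of the following holds:
\begin{itemize}
\item $X$ is neutral; or
\item $G_2[U]$ has an odd circuit $J$ whose edges lie in distinct blocks of $G_1[X]$.
\end{itemize}
When $X$ does not span $p$, these blocks are the components of $M|X$, and $\spa X$ is the direct sum of their spans. In particular, Whitney-flips do not affect thinness.

\begin{LE}\label{le:thin}
Every non-terminal has a thin side. If $X$ is thin, then $G_2[U]$ can be built by successively gluing on cells along vertices or edges. The construction starts from a vertex if $X$ is neutral, and from $J$ otherwise.
\end{LE}
\begin{proof}
A neutral side is thin, so suppose both sides span $q$. If $\lambda=1$, let $X$ be the side that does not span $p$. If $\lambda=2$, at most one node of $A$ contains four or more terminals; let $X$ be a side with no such node. In either case $X$ does not span $p$, and each component of $G_1[X]$ contains at most two terminals.

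Let $J_0$ be an odd circuit of $G_2[U]$. It is independent in $M$, so it is an acyclic $T_1$-join of $G_1$. Thus in $G_1$ it meets each component of $G_1[X]$, and hence each block, in a path or not at all. Since $|T_1|\ge4$, it meets at least two blocks. So every block is neutral, and is therefore connected in $G_2$.

Let $B$ be a block meeting $J_0$. We claim that $J_0\cap B$ is also a path in $G_2$. If not, a proper subset $R$ of $J_0-B$ is a path of $G_2$ with both ends in $G_2[B]$. The sum of $R$ then lies in $\spa B+\{0,q\}$. By the direct sum decomposition, it equals $0$ or the sum of $J_0-B$. Both contradict the independence of $J_0$.

By (S2), the sum of $J_0\cap B$ is an edge, and it belongs to $B$. These edges form the required circuit $J$.

For the second statement, the neutral case is Lemma~\ref{le:cells}(2). In the other case, the blocks of $G_1[X]$ are neutral flats, and $J$ and their cycles span the cycle space of $G_2[U]$. So $G_2[U]$ is obtained from $J$ by gluing on the blocks that meet $J$, each along its edge of $J$, and then the remaining blocks along single vertices. Apply Lemma~\ref{le:cells}(2) to each block.
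\end{proof}

From now on $X$ is thin. Let $e,e'\in D$ have ends $z,z'\in U$, and let $P$ be a path from $z$ to $z'$ in $G_2[U]$. Then $P+e+e'$ is a cycle of $G_2/Y$. As $Y$ spans $q$, its sum lies in $\spa Y$, so it is a cycle of $G_1/Y$. Taking $P$ with at most one edge gives the following.
\begin{quote}
$(*)$\; All edges of $D$ at a vertex $z\in U$ have the same end $\nu(z)$ in $N/Y$. If $f=zz'\in X$ and both $z,z'$ meet $D$, then $f$ joins $\nu(z)$ and $\nu(z')$ in $N/Y$.
\end{quote}
We regard $\nu(z)$ as a subgraph of $N$: a component of $G_1[Y]$, or a vertex incident with no edge of $Y$.

\begin{LE}\label{le:peel}
Suppose $X$ is thin and is not just the circuit $J$. Then there are a vertex $z\in U$, a vertex $w$ of $N$, and a set $S\subseteq V(G_1)-\{u,w\}$ with the following properties.
\begin{enumerate}[\;\;(1)]
\item $\delta_2(z)=\delta_1(S)$, and this set is the union of $K_u=\delta_2(z)\cap D$ and $K_w=\delta_2(z)\cap X$. In $G_1$, the set $K_u$ consists of the edges from $u$ to $S$, and $K_w$ of the edges from $w$ to $S$.
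\item $|K_w|\ge2$, and $K_w$ is the star of $z$ in a complete cell.
\item After the Whitney-flip of $S$ about $\{u,w\}$, the cut $\delta_2(U-z)$ is the star of a non-terminal $u'$, and $X-K_w$ is a thin side of $u'$.
\end{enumerate}
\end{LE}
\begin{proof}
Let $Q$ be the last cell glued on in Lemma~\ref{le:thin}. Its new vertices meet no other edge of $X$.

Suppose first that $Q$ is a circuit of length at least five. It has three consecutive new vertices $z_1,z_2,z_3$. Each of them meets $D$, by Lemma~\ref{le:cover}. The edges $f=z_1z_2$ and $f'=z_2z_3$ are disjoint in $G_1$. By $(*)$, each of their four ends $c$ in $G_1$ lies in $\nu(z_i)$ for some $z_i$ incident with the same edge $h\in\{f,f'\}$.

If the only edge of $D$ at $z_i$ ended at $c$, then $c$ would cover all but one edge of $\delta_2(z_i)$, contrary to Lemma~\ref{le:cover}. So some $e\in D$ at $z_i$ ends in $\nu(z_i)-c$, and $c$ is an attachment. If $c$ were a bridge of $A$, then $e$ and $h$ would join $\{u,c\}$ to different components of $G_1-\{u,c\}$, contrary to Lemma~\ref{le:basic}(3). Thus all four ends lie on circuits of $A$.

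These four attachments belong to the node containing $Q$. Hence $\lambda=2$, and $A$ has exactly two circuits, which meet only in this node. One of them is $\{c,d\}$, where $c$ and $d$ are the ends of $f$ and $f'$ in $\nu(z_2)$. The cycle $T_1$ of $A$ has at least four edges, so it contains the other circuit.

If $T_1$ also contains $\{c,d\}$, then the terminals in this node are precisely the four ends. The part of $J$ in this node then has sum $f+f'$, which lies in the span of one block. So that part is a single edge, which is impossible.

Therefore $T_1$ is the other circuit. For a cycle $C$ of $N-c$, the set $\partial_1(C\cap X)=\partial_1(C\cap Y)$ is a cycle of $A$ avoiding $c$, so it is $\emptyset$ or $T_1$. Both sides span $q$ and neither spans $p$, so $C\cap X$ and $C\cap Y$ have the same sum. Thus $C$ is even, and $u,c$ is a blocking pair. But in $G_2$ the edge $f$ is adjacent to an edge of $D$, contrary to Lemma~\ref{le:basic}(4).

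So $Q$ is complete. Let $z$ be a new vertex of $Q$. Its edges in $X$ share an end $w$ in $G_1$, so $u$ and $w$ cover $\delta_2(z)$. Lemma~\ref{le:cover} gives (1) and (2). The flip creates a vertex $u'$ with star $(D-K_u)\cup K_w=\delta_2(U-z)$, and with sides $X-K_w$ and $Y\cup K_u$. The first side is neutral or contains $J$, so it is thin.
\end{proof}

By induction on $|U|$, Lemma~\ref{le:peel} shows that no side is neutral. Hence, by Lemma~\ref{le:sides}(3):
\begin{quote}
$(**)$\; Both sides of a non-terminal of $G_1$ span $q$. Both sides of a non-terminal of $G_2$ span $p$.
\end{quote}

\begin{LE}\label{le:types}
A non-terminal $u$ with thin side $X$ has one of the following types.
\begin{enumerate}[\;\;(a)]
\item $X$ is a digon of $G_2$, and neither side spans $p$.
\item $X$ is a circuit of $G_2$, $|T_1|=2|X|$, and $Y$ spans $p$. Each vertex of $U$ is a non-terminal of $G_2$, neither of whose sides spans $q$.
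\item $X$ consists of a digon $z_1z_2$ and edges $zz_1,zz_2$, and neither side spans $p$. In $G_1$, every edge of $X$ meets $T_1$, and a digon joins $u$ to a vertex of type (a). The two edges of this digon are the only edges of $D$ at $z_1$ or $z_2$.
\end{enumerate}
\end{LE}
\begin{proof}
We use induction on $|U|$. First let $X=J$, with vertices $z_1,\dots,z_k$ in cyclic order. By Lemma~\ref{le:cover}, every $z_i$ meets $D$. Consecutive edges of $J$ are disjoint in $G_1$, by Lemma~\ref{le:basic}(2). So $(*)$ shows that each $\nu(z_i)$ is a component of $G_1[Y]$, and that $N/Y$ is the closed walk $\nu(z_1),\dots,\nu(z_k)$. The cycle space of $N/Y$ has dimension $k-r_1(X\cup Y)+r_1(Y)=\lambda$. Hence $N/Y$ has $k+1-\lambda$ vertices.

Suppose $\nu(z_i)$ occurs only once in the walk. Then $\delta_2(z_i)$ is the cut of $G_1$ around $\nu(z_i)$. So $z_i$ is a non-terminal, and $\nu(z_i)$ is one of its sides. By $(**)$, this side spans $p$.

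If $\lambda=2$, then $Y$ does not span $p$, so every vertex of the walk is repeated. As there are $k-1$ vertices, $k=2$, and we have type (a).

If $\lambda=1$, then $Y$ spans $p$ and no vertex is repeated. The $T_1$-join $J$ is then a matching of $G_1$, and each $\nu(z_i)$ contains exactly two terminals. So both sides of $z_i$ miss a terminal of $G_1$, and we have type (b).

Now let $X\ne J$. Apply Lemma~\ref{le:peel} and work in the flipped graph. There $K_w$ is the set of edges from $u'$ to $S$. All other edges leaving $S$ end at one vertex $u''$. By induction, $u'$ has one of the three types.

Suppose $u'$ has type (c). The edges of $K_w$ have at least two distinct ends among the three vertices of $U-z$. So $K_w$ contains an edge of the digon at $u'$, and therefore both of its edges. These are then adjacent in $G_2$, contrary to Lemma~\ref{le:basic}(2).

So $X-K_w=J$, and $K_w=\{zz_1,zz_2\}$ for some edge $f=z_1z_2$ of $J$. The edges $f,zz_1,zz_2$ form a triangle in both graphs. By Lemma~\ref{le:cover}, for $i=1,2$ the star of $u'$ has a further edge $e_i$ at $z_i$. Since $e_i$ and $zz_i$ are adjacent in both graphs, the end of $e_i$ other than $u'$ has a neighbour in $S$. It is not in $S$, so it is $u''$. Thus $e_i$ is unique, and $e_1,e_2$ form a digon $u'u''$.

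It follows that $\nu(z_1)=\nu(z_2)$ for the vertex $u'$. So $u'$ has type (a), and its star is $K_w\cup\{e_1,e_2\}$. By $2$-connectivity, $V(G_1)=S\cup\{u',u''\}$. The flip therefore only interchanged two names, with $u''=u$ and $u'=w$. Both ends of $f$ are terminals of $G_1$, and $Y$ is contained in a side of $u'$. So $u$ has type (c).
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{le:A}}]
Suppose $u$ has type (a) or (c). Then $G_1[Y]$ is bipartite and every edge of $X$ meets $T_1$. Hence:
\begin{quote}
$(\dagger)$\; A vertex of type (a) or (c) is an end of every digon of its graph that joins two non-terminals.
\end{quote}
A vertex of type (b) yields vertices of type (a) or (c) in the other graph, and a vertex of type (c) yields one of type (a). So we may assume that $G_1$ has a vertex of type (a). Then $|T_1|=4$, and it suffices to show that $G_1$ has at most three non-terminals.

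For a vertex of type (b) in $G_1$, the side $X$ is now a digon of $G_2$. Its ends are non-terminals of type (a) or (c). By $(\dagger)$ for $G_2$, any two such digons have the same ends. So at most one vertex of $G_1$ has type (b). If $G_1$ has a vertex of type (c), then $(\dagger)$ allows at most two vertices of types (a) and (c), and we are done.

Otherwise every non-terminal of $G_1$ has a digon of $G_2$ as its thin side. Different vertices give different digons, and these share no edge. Each is a perfect matching of $T_1$ in $G_1$. Suppose there are four non-terminals. Two of their matchings pair up $T_1$ in the same way, so their union contains a digon of $G_1$. One of the other two non-terminals has type (a). Its side $Y$ contains that digon and so spans $p$, a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{le:B}}\label{sec:all}
Here $T_i=V(G_i)$ and $n\geq 8$. An odd circuit of $G_1$ is a $T_2$-join of $G_2$, so it has length at least $n/2\ge4$. Thus both graphs are simple, their triangles are even, and they have the same triangles. A bipartite signed subgraph of $G_1$ that misses a vertex is neutral. Lemma~\ref{le:cells}(1) therefore gives:
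\begin{quote}
$(\ddagger)$\; In $G_1$, every even $4$-circuit has a chord. A theta subgraph with no odd circuit is spanning or has adjacent branch vertices.
\end{quote}

A {\em claw} at $v$ is a set of three pairwise non-adjacent neighbours of $v$. Every vertex $v$ of $G_1$ has a claw. Indeed, if $G_2[\delta_1(v)]$ had a circuit, its sum would be $q$, so $v$ would be adjacent to every other vertex. The triangles at $v$ would then span all cycles of $G_1$, leaving no odd cycle. So $G_2[\delta_1(v)]$ is a forest. By Lemma~\ref{le:cover} and K\"onig's theorem, it has three disjoint edges. In $G_1$ these lead to a claw.

On the other hand, no claw at $v$ consists of neighbours of a single neighbour $v'$ of $v$. Otherwise, two of its three edges would meet the same end of the edge $vv'$ in $G_2$, and Lemma~\ref{le:basic}(2) would make their ends adjacent.

Let $C=c_0c_1\dots c_{\ell-1}$ be a shortest odd circuit of $G_1$, with indices modulo $\ell$. It has no chord. Call the vertices not on $C$ {\em outer}.

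\begin{claim}\label{cl:arc}
The neighbours on $C$ of an outer vertex $w$ form an arc with at most three vertices.
\end{claim}
\begin{proof}
Two neighbours of $w$ divide $C$ into two arcs. One of these forms an odd circuit with $w$. By minimality, the other has length at most two, and it forms an even circuit with $w$. If it has length two, then $w$ is adjacent to its middle vertex, by $(\ddagger)$. Finally, $w$ is not adjacent to all of $C$, because triangles are even.
\end{proof}

Let an outer vertex with just one neighbour on $C$ give weight $1$ to that neighbour. Let one with two or three neighbours give weight $1/2$ to each end of its arc.

The only outer neighbours of $c_i$ that give it nothing are those adjacent to both $c_{i-1}$ and $c_{i+1}$. By $(\ddagger)$ these are pairwise adjacent. Hence a claw at $c_i$ contains either a vertex giving it $1$, or two vertices giving it $1/2$. It follows that $n-\ell\ge\ell$.

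As $\ell\ge n/2$, equality holds. So every outer vertex has a neighbour on $C$, and each $c_i$ receives exactly $1$. If $c_i$ receives two halves, they come from non-adjacent vertices that lie in every claw at $c_i$.

\begin{claim}
No outer vertex has three neighbours on $C$.
\end{claim}
\begin{proof}
Suppose $m$ is adjacent to $c_{-1},c_0,c_1$. A claw at $m$ contains a vertex $x\ne c_0$ that is not adjacent to $c_0$. This vertex is outer, so it has a neighbour on $C-c_0$. Replacing $c_0$ by $m$ gives another shortest odd circuit. Claim~\ref{cl:arc}, applied to that circuit, shows that $x$ is adjacent to $c_1$ or $c_{-1}$, say $c_1$. Then the adjacent vertices $m$ and $x$ both give weight to $c_1$, a contradiction.
\end{proof}

\begin{claim}
No outer vertex has two neighbours on $C$.
\end{claim}
\begin{proof}
Otherwise we may assume that $c_1$ has exactly two outer neighbours $w,w'$, and that $\{w,w',c_2\}$ is a claw. Then $w,w'$ are adjacent to $c_0$, and are its only outer neighbours.

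Let $x$ be an outer neighbour of $w$, and let $c_j$ be a neighbour of $x$, where $2\le j\le\ell-1$. Exactly one of the circuits
\[
wc_1\dots c_jx\qquad\text{and}\qquad wxc_j\dots c_{\ell-1}c_0
\]
is even. If the first is even, the minimality of $C$ gives $j\le3$, and $(\ddagger)$ excludes $j=2$. So $j=3$. Likewise, if the second is even then $j=\ell-2$. Two consecutive neighbours of $x$ on $C$ would fall under the same alternative. So $x$ has only one neighbour on $C$, and gives it weight $1$.

Thus at most one $x$ falls under each alternative. A claw at $w$ contains two outer vertices, so both alternatives occur. The same holds for $w'$. Hence the vertex $x$ giving weight $1$ to $c_3$ lies on even circuits $wc_1c_2c_3x$ and $w'c_1c_2c_3x$. Their sum $c_1wxw'$ is an even $4$-circuit with no chord, contrary to $(\ddagger)$.
\end{proof}

So the outer vertices are $w_0,\dots,w_{\ell-1}$, where $c_i$ is the only neighbour of $w_i$ on $C$. An edge between outer vertices can be written in exactly one way as $w_iw_{i+d}$, with $0<d<\ell$ and the circuit $w_ic_ic_{i+1}\dots c_{i+d}w_{i+d}$ even. Direct it from $w_i$ to $w_{i+d}$. The minimality of $C$ gives $d\le3$, and $(\ddagger)$ excludes $d=1$.

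Two edges leaving $w_i$ would give a theta subgraph on seven vertices, with no odd circuit and with non-adjacent branch vertices $w_i,c_{i+2}$. This contradicts $(\ddagger)$. Symmetrically, at most one edge enters $w_i$. As $w_i$ has a claw, exactly one edge enters it and exactly one leaves it. If the edge leaving $w_i$ has $d=3$, then so does the edge leaving $w_{i+1}$, since they have different heads. Therefore $d$ is the same for all edges.

Suppose $d=3$. If $\ell\ge5$, the paths
\[
c_1c_2c_3,\qquad c_1c_0w_0w_3c_3,\qquad c_1w_1w_4c_4c_3
\]
form a theta subgraph on nine vertices that violates $(\ddagger)$. So $\ell=4$, and $G_1$ is the cube.

Suppose $d=2$. Then $\ell\ge5$, as $G_1$ is simple. The paths
\[
c_3c_2w_2,\qquad c_3c_4w_4w_2,\qquad c_3w_3w_1c_1c_0w_0w_2
\]
form a theta subgraph on ten vertices with no odd circuit. By $(\ddagger)$ it is spanning. So $\ell=5$, and $G_1$ is the Petersen graph. The five pentagons $w_ic_ic_{i+1}c_{i+2}w_{i+2}$ are even, and so is their sum, the outer pentagon. These six pentagons span the even cycles and cover each edge twice. Any two of them share exactly one edge. Hence $M=M^*(K_6)$.

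The same argument applies to $G_2$, with the same $n$. This proves Lemma~\ref{le:B}.\qed

\section{Proof of Theorem~\ref{thm:sharp}}

The example is an instance of the local modification of a graphic matroid described in~\cite[Section~3]{GPW}. What we must add is that its matroid has no other representations.

Let $W$ be the wheel with hub $u$, spokes $s_i=uc_i$ and rim edges $r_i=c_ic_{i+1}$, for $i\in\mathbb Z_6$. All its edges are even. For $j=1,3,5$, add an odd edge $e_j=r_j+p$ parallel to $r_j$. Call the result $G_1$, and its matroid $M$. Put $q=r_1+r_3+r_5$.

The six cuts $\delta_W(\{c_i,c_{i+1}\})$ are the stars of an octahedron representing $W/q$, in which $r_1,r_3,r_5$ form a triangle. Add a new vertex, and join it by $e_j$ to the vertex of this triangle that is not on $r_j$. This gives a chart with pole $q$, whose graph we call $G_2$.

Both graphs are $3$-connected, with $|T_1|=6$ and $|T_2|=4$, so they do not form a Shih pair. Terminals are not common. The hub $u$ is not common either, since $G_2$ has no vertex of degree six. So the pair has order $7$.

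It suffices to show that $p$ and $q$ are the only poles. Indeed, $M/e$ is then non-graphic for $e\in M$, so $M$ has no bipartite representation, and $G_1,G_2$ are its only representations. Let $\partial$ be a chart with pole $x$ and graph $G$.

\medskip\noindent\textbf{Case 1:} $x\notin\spa W$.
Write $x=p+t$ with $t\in\spa W$. As $W$ is $3$-connected, $\partial$ agrees with $\partial_1$ on $\spa W$, after renaming vertices. So $\partial e_j=\partial_1r_j+\partial_1t$ has at most two elements, for each $j$. For distinct $i,j\in\{1,3,5\}$, the set $\partial e_i+\partial e_j$ has four elements. Hence $\partial_1t$ is contained in the set of ends of $r_i$ and $r_j$. As this holds for all three choices of $i,j$, we get $t=0$ and $x=p$.

\medskip\noindent\textbf{Case 2:} $x\in\spa W$.
Now $\{e_1,e_3,e_5\}$ is a bond of $G$. Since $W$ is $3$-connected, the matroid $W/x$ is connected apart from a possible loop. So this bond is the star of a vertex $y_0$, and $H=G-y_0$ has six vertices and is $2$-connected apart from that loop. The set $T=\partial p=\partial e_j+\partial r_j$ contains $y_0$ and has two or four elements.

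If $|T|=4$, each $r_j$ joins two of the three vertices of $T-y_0$. If the $r_j$ form a triangle, then $x=q$, as required. If not, they have a common end $y$. If $T=\{y_0,y\}$, then each $r_j$ is a loop or is incident with $y$. A loop cannot occur, because in the wheel $W/r_j$ the other two of these edges are disjoint. So we may assume that $r_1,r_3,r_5\in\delta_H(y)$.

The star $\delta_H(y)$ is a cut $\delta_W(S)$, where $u\notin S$ and $S$ contains exactly one end of each $r_j$. If $S$ is a stable set, only three edges lie outside this cut, too few to connect the five vertices of $H-y$. So by symmetry $S=\{c_2,c_3,c_5\}$. The edges of the connected graph $H-y$ are then $s_1,s_6,r_6,r_2,s_4$. Its only circuit is therefore the triangle $\Delta=\{s_1,s_6,r_6\}$.

Let $b_i$ be the end of $s_i$ other than $y$, for $i=2,3,5$. The relations $s_1=s_2+r_1$ and $s_6=s_5+r_5$ show that $b_2$ and $b_5$ lie on $\Delta$. The edge $r_2=s_2+s_3$ joins $b_2$ and $b_3$, so $b_3$ is not on $\Delta$. Finally, $s_4=s_3+r_3=s_5+r_4$ is incident with both $b_3$ and $b_5$. This gives a second circuit in $H-y$, a contradiction.\qed

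\end{document}
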